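\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\title{One-Shot Simultaneous Encoding and Decoding\\ over General Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a one-shot coding theorem for acyclic noisy networks over standard Borel alphabets, in which every node may superimpose codebooks, select several codewords jointly, and decode simultaneously and non-uniquely. The earlier network theorem of Liu and Li requires finite alphabets, contains factors logarithmic in their sizes, and is asymptotically weaker than the unified bound of Lee and Chung. Our bound does not involve alphabet sizes, and it yields the full set of Lee--Chung inequalities under the total variation criterion. A finite-alphabet variant is never larger than the Liu--Li bound. The logarithmic factors are replaced by one factor that measures a decoder's uncertainty about the rates used by the encoders. We exhibit networks on which no coding scheme can improve this factor by more than a constant. The proof rests on a lower bound for void probabilities in codebooks indexed by Poisson processes. Applications include a compress-and-forward bound without a logarithmic third-order loss, and a Marton bound whose rate split may depend on the codewords.
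\end{abstract}

\section{Introduction}

Most inner bounds in network information theory are proved by typicality~\cite{el2011network}, and so describe only the limit of long blocks. Finite blocklength theory~\cite{polyanskiy2010channel} asks what remains of these bounds when the number of channel uses is fixed. A \emph{one-shot} theorem answers this for a single use of arbitrary sources and channels. Ideally it should lose nothing against the best asymptotic theorem when it is applied to a memoryless model.

Several one-shot techniques are available for multi-user problems. Verd\'u~\cite{verdu2012non} gave nonasymptotic covering and packing lemmas. Yassaee, Aref and Gohari~\cite{yassaee2013technique} analyzed stochastic coders by Jensen's inequality, and J.~Liu, Yassaee and Verd\'u~\cite{liu2019sharp} obtained sharp mutual covering lemmas. These works use codebooks of fixed sizes. The Poisson matching lemma of Li and Anantharam~\cite{li2021unified}, built on the Poisson functional representation~\cite{li2018strong}, dispenses with fixed sizes and merges covering and packing into one error event. More recent work includes a list version of that lemma~\cite{rowan2026broadcast} and a pairwise-error treatment of the two-user multiple access channel~\cite{elkayam2026pairwise}.

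To our knowledge, the most general one-shot network theorem is that of Y.~Liu and Li~\cite{liu2024one} (see also~\cite{liu2025thesis}). It applies to every acyclic network with finite alphabets. Each node selects one codeword, and the decoders work successively, paying a factor $\ln|\mathcal{U}|+1$ for each softly decoded auxiliary $U$. Liu and Li leave continuous alphabets open. They also note that their asymptotic corollary is weaker than the unified random coding bound of Lee and Chung~\cite{lee2018unified}, of which they give no one-shot analogue.

This paper settles both points. The results are as follows.
\begin{itemize}
\item Theorems~\ref{thm:main} and~\ref{thm:det} give a one-shot bound for the Lee--Chung code architecture over general alphabets. The rates may depend on the observations and on the codewords. The law of large numbers then gives the Lee--Chung inequalities (Corollary~\ref{cor:asymp}).
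\item The alphabet factors of~\cite{liu2024one} disappear. Over $n$ uses of a memoryless network, an error pattern involving $k$ codebooks costs a factor of order at least $n^{k-1}$ in~\cite{liu2024one}. Here it costs order $n^{(k-1)/2}$, and only a constant if at most one of the $k$ rates is unknown to the decoder. Theorem~\ref{thm:converse} shows that the remaining factor cannot be removed by any scheme.
\item In the setting of~\cite{liu2024one}, Theorem~\ref{thm:finite} gives a variant that is at least as strong as the Liu--Li bound for every choice of their parameters. With the same auxiliaries, the gain can be of first order (Section~\ref{sec:mac}).
\end{itemize}

The code architecture is due to Lee and Chung. As in~\cite{yassaee2013technique}, we bound the probability of success from below by planting a tuple of codewords and applying Jensen's inequality. We add two coding rules. The first selects a tuple from several Poisson processes at once; it is an approximate form of the multivariate Poisson functional representation suggested in the conclusion of~\cite{li2021unified}. The second decodes by pairwise comparisons, with a score that depends on the arrival times and on where the two candidates differ. Separate tests for separate error patterns are familiar from multiple access decoding~\cite{verdu2012non,merhav2012universal}.

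We have not optimized the constants, and a bound designed for one particular network may have better ones. For finite memoryless networks we do not claim a first-order region beyond that of~\cite{lee2018unified}.

Section~\ref{sec:pre} recalls the facts we need about Poisson processes, and Section~\ref{sec:void} proves the main lemma. Sections~\ref{sec:model} and~\ref{sec:main} contain the model and the coding theorems. Section~\ref{sec:relay} treats the relay channel, Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:examples} gives further examples. The coding theorems are proved in the appendix.

\subsection*{Notations}
All alphabets are standard Borel spaces, and all sets and functions are measurable. We write $\log$ and $\ln$ for the binary and natural logarithms, and $[n]:=\{1,\ldots,n\}$. For a vector $r$, we write $r_S:=(r_l)_{l\in S}$ and $r(S):=\sum_{l\in S}r_l$, and we take ceilings coordinatewise. The information densities $\iota(X;Y)$ and $\iota(X;Y|Z)$ are assumed to exist wherever they appear. We put $\delta_{\mathrm{TV}}(P,Q):=\sup_A|P(A)-Q(A)|$, $e^{-\infty}=0$, and $x/0=\infty$ for $x>0$.

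\section{Preliminaries}
\label{sec:pre}

Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)$, and attach to its points $t$ independent symbols $U(t)\sim\mu$. Given a probability density $p$ with respect to $\mu$, the \emph{Poisson functional representation}~\cite{li2018strong} selects the point that minimizes $t/p(U(t))$. The selected symbol has density $p$. We will analyze selections of this kind by the following identity.

\medskip
\begin{lemma}[Mecke equation]
\label{lem:mecke}
Let $\Pi=(\Pi_l)_{l\in[K]}$ be independent Poisson processes with $\sigma$-finite intensities $\nu_l$, and let $S\subseteq[K]$. For every $g\ge0$,
\[
\E\Bigg[\sum_{t_S\in\prod_{l\in S}\Pi_l}g(t_S,\Pi)\Bigg]
=\int \E\big[g(t_S,\Pi+t_S)\big]\prod_{l\in S}\nu_l(dt_l),
\]
where $\Pi+t_S$ is obtained by adding the point $t_l$ to $\Pi_l$ for each $l\in S$.
\end{lemma}
\medskip

This is~\cite[Theorem 4.1]{last2017lectures} applied to one process at a time. If $g$ also depends on independent uniform variables attached to tuples of points, the identity still holds, since those variables can be integrated out first.

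\section{Poisson Void Lemma}
\label{sec:void}

We first describe the codebooks. The indexing follows~\cite{lee2018unified}, except that our index sets will be Poisson processes.

\medskip
\begin{definition}[Codebook structure]
There are $K$ \emph{indices} and $m$ \emph{auxiliaries}. Auxiliary $j\in[m]$ has an alphabet $\mathcal{U}_j$, a nonempty set of indices $\Gamma_j\subseteq[K]$, a set of parents $A_j\subseteq[j-1]$ with $\Gamma_a\subseteq\Gamma_j$ for $a\in A_j$, and a probability kernel $\mu_j(du_j|u_{A_j})$.

For $G\subseteq[m]$, let $\Gamma_G:=\bigcup_{j\in G}\Gamma_j$, and let $\mu_G$ be the kernel that generates $u_G$ by applying the $\mu_j$, $j\in G$, in increasing order. We call $G$ \emph{closed} if $A_j\subseteq G$ for all $j\in G$. For $S\subseteq[K]$, let
\[
J(S):=\{j\in[m]:\Gamma_j\cap S\neq\emptyset\}.
\]
\end{definition}
\medskip

Choose functions $\varphi_j$ such that $\varphi_j(u_{A_j},\xi)\sim\mu_j(\cdot|u_{A_j})$ for $\xi\sim\mathrm{Unif}[0,1]$. The \emph{random codebook} on countable sets $\eta_1,\ldots,\eta_K$ has an independent uniform seed $\xi_j(t_{\Gamma_j})$ for each $j$ and each \emph{address} $t_{\Gamma_j}\in\prod_{l\in\Gamma_j}\eta_l$. Its codewords are
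\[
U_j(t):=\varphi_j\big(U_{A_j}(t),\xi_j(t_{\Gamma_j})\big),\qquad t\in\eta_1\times\cdots\times\eta_K .
\]
Thus $U_j(t)$ depends on $t$ only through $t_{\Gamma_j}$. Write $U(t):=(U_j(t))_{j\in[m]}$.

For nonempty $S\subseteq[K]$, an \emph{$S$-rival} of $t$ is a tuple $t'$ that differs from $t$ exactly in the coordinates $S$. Given $U(t)=u$, the vector $U(t')$ agrees with $u$ outside $J(S)$, and its other coordinates have law $\mu_{J(S)}$. If $G$ is closed, its coordinates in $G\cap J(S)$ have law $\mu_{G\cap J(S)}$.

\medskip
\begin{lemma}[Poisson void lemma]
\label{lem:void}
Let $\Pi_1,\ldots,\Pi_K$ be independent unit-rate Poisson processes on $(0,\infty)$. Fix $t\in(0,\infty)^K$, and consider the random codebook on the sets $\Pi_l\cup\{t_l\}$, conditioned on $U(t)=u$. For each nonempty $S\subseteq[K]$, fix a set $H_S$, and call an $S$-rival $t'$ \emph{dangerous} if $(t'_S,U(t'))\in H_S$. Define the \emph{mass} of $H_S$ by
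\[
\lambda_S:=\iint\one\{(t'_S,u')\in H_S\}\,dt'_S\,\mu_{J(S)}(du'_{J(S)}),
\]
where $u'$ agrees with $u$ outside $J(S)$. Then
\[
\PP(\text{no rival of $t$ is dangerous})\ge\exp\Big(-\sum_S\lambda_S\Big).
\]
\end{lemma}

\begin{IEEEproof}
We may assume that all masses are finite. Give the points of the $\Pi_l$ independent $\mathrm{Unif}[0,1]$ labels. The \emph{level} of an $S$-rival $t'$ is the largest label among the points $t'_l$, $l\in S$. Let $V_\theta$ be the event that no rival of level at most $\theta$ is dangerous, and put $\lambda(\theta):=\sum_S\lambda_S\theta^{|S|}$.

Let $0\le\theta<\theta'\le1$. On $V_\theta\setminus V_{\theta'}$ there are $S$ and a dangerous $S$-rival $t'$ with level in $(\theta,\theta']$, and $V_\theta$ still holds after the points $t'_S$ are deleted. We count the rivals with these properties by Lemma~\ref{lem:mecke}, applied to the labelled processes. Once the points $t'_S$ have been added, the count involves three events:
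\begin{enumerate}
\item The level of $t'$ lies in $(\theta,\theta']$. This depends only on the new labels, and has probability $\theta'^{|S|}-\theta^{|S|}$.
\item The rival $t'$ is dangerous. Since $u$ is fixed, this depends only on the seeds $\xi_j(t'_{\Gamma_j})$, $j\in J(S)$. Each of their addresses contains an added point.
\item The event $V_\theta$ holds without the added points. This depends only on the original labelled processes and on seeds whose addresses contain no added point.
\end{enumerate}
The three events are independent. Integrating over $t'_S$ and summing over $S$ gives
\[
\PP(V_\theta)-\PP(V_{\theta'})\le\big(\lambda(\theta')-\lambda(\theta)\big)\PP(V_\theta).
\]
We have $\PP(V_0)=1$. For an integer $n>\lambda(1)$, split $[0,1]$ into $n$ intervals on which $\lambda$ has equal increments. Then $\PP(V_1)\ge(1-\lambda(1)/n)^n$. Let $n\to\infty$.
\end{IEEEproof}
\medskip

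The lemma is a codebook version of the correlation lower bound that accompanies Janson's inequality~\cite[Section 2.2]{janson2000random}. As an illustration, let $K=m=1$, and let an encoder and a decoder apply the Poisson functional representation with densities $p$ and $q$. The rivals that would displace a point $(t,u)$ have masses $t/p(u)$ and $t/q(u)$, respectively. By Lemmas~\ref{lem:mecke} and~\ref{lem:void}, the two parties select the same point with probability at least
\[
\iint e^{-t/p(u)-t/q(u)}\,dt\,\mu(du)=\E\bigg[\frac{1}{1+p(U)/q(U)}\bigg],\qquad U\sim p\mu .
\]
This is the averaged form of the Poisson matching lemma~\cite{li2021unified}.

To select $d$ indices at once we need a score on $(0,\infty)^d$. We keep its sublevel sets away from the coordinate hyperplanes. Let
\[
\mathcal{C}_d:=\{\tau\in(0,\infty)^d:\max\tau\le2\min\tau\},\qquad
s(\tau):=\begin{cases}2(\max\tau/2)^d,&\tau\in\mathcal{C}_d,\\ \infty,&\text{otherwise.}\end{cases}
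\]
For $d=1$ this is $s(\tau)=\tau$.

\medskip
\begin{lemma}
\label{lem:cone}
The set $\{\tau\in\mathcal{C}_d:\max\tau\le\sigma\}$ has volume $2(\sigma/2)^d$. Hence $\{s\le v\}$ has volume $v$, and $e^{-s(\tau)}$ is a probability density under which $s(\tau)\sim\mathrm{Exp}(1)$. Under this density, for $0\le k\le d$ and $\beta\in[0,2/3]^d$,
\[
\E\big[(\max\tau/2)^k\big]\le1,\qquad
\E\Big[\prod_l e^{\beta_l\tau_l}\Big]\le\prod_l e^{2\beta_l}.
\]
\end{lemma}

\begin{IEEEproof}
Splitting according to the largest coordinate, the volume is $d\int_0^\sigma(x/2)^{d-1}dx=2(\sigma/2)^d$. The first expectation is $\E[(s/2)^{k/d}]$, which is at most $1$ by Jensen's inequality. By concavity, $\max\tau=2(s/2)^{1/d}\le2+(s-2)/d$. With $x:=\sum_l\beta_l/d\le2/3$, the second expectation is therefore at most $e^{2dx}e^{-2x}/(1-x)$. Finally, $e^{-2x}\le1-x$ holds at $x=0$ and $x=2/3$, and so holds in between by convexity.
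\end{IEEEproof}

\section{Network Model}
\label{sec:model}

We use the model of~\cite{liu2024one} without the finiteness assumption. An \emph{acyclic network} with $N$ nodes is a family of kernels $(P_{Y_i|X^{i-1},Y^{i-1}})_{i\in[N]}$. The nodes act in order, and node $i$ turns its observation $Y_i$ into an output $X_i$. An observation may include messages, sources, states and channel outputs. An output may include channel inputs and reconstructions. The \emph{$n$-fold network} uses the $n$-fold products of these kernels.

\medskip
\begin{definition}
A \emph{public-randomness coding scheme} is a random variable $\Omega$, independent of the noise in the network, together with functions $f_1,\ldots,f_N$. For $i=1,\ldots,N$, the network draws $\tilde Y_i\sim P_{Y_i|X^{i-1},Y^{i-1}}(\cdot|\tilde X^{i-1},\tilde Y^{i-1})$, and node $i$ outputs $\tilde X_i=f_i(\tilde Y_i,\Omega)$. The scheme is \emph{deterministic} if $\Omega$ is constant.
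\end{definition}
\medskip

Tildes mark the variables produced by a scheme. Variables without tildes follow an \emph{ideal distribution}, which the scheme tries to imitate. With public randomness we ask for closeness in total variation. For deterministic schemes we ask that a given error set $\mathcal{E}$ have small probability.

\section{Main Theorem for Acyclic Networks}
\label{sec:main}

Fix an acyclic network and a codebook structure. A set of \emph{coding parameters} consists of the following four items.

\begin{enumerate}
\item \textbf{Roles.} The auxiliaries are partitioned into possibly empty sets $W_1,\ldots,W_N$. For each $i$ there are sets $D_i\subseteq F_i\subseteq W_1\cup\cdots\cup W_{i-1}$ such that $D_i$, $F_i$ and $D_i\cup W_i$ are closed. Node $i$ decodes $U_{D_i}$, uses $U_{F_i\setminus D_i}$ non-uniquely, and selects $U_{W_i}$. Put
\[
\bar D_i:=\Gamma_{D_i},\qquad \bar F_i:=\Gamma_{F_i},\qquad \bar W_i:=\Gamma_{W_i}\setminus\bar D_i .
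\]
The sets $\bar W_i$ must partition $[K]$. We say that node $i$ \emph{owns} the indices in $\bar W_i$.

\item \textbf{Ideal distribution.} There are kernels $P_{U_{W_i}|Y_i,U_{D_i}}$ and $P_{X_i|Y_i,U_{D_i\cup W_i}}$, the first having a density $p_i(y_i,u_{D_i\cup W_i})$ with respect to $\mu_{W_i}$. Together with the network, they define the ideal distribution of $(X^N,Y^N,U^m)$. For $T\subseteq\bar W_i$, let
\[
W_{i,T}:=\{j\in W_i:\Gamma_j\subseteq\bar D_i\cup T\},\qquad
p_{i,T}:=\int p_i\,d\mu_{W_i\setminus W_{i,T}},
\]
so that $p_{i,T}$ is the marginal density of $U_{W_{i,T}}$ given $(Y_i,U_{D_i})$. We require $p_{i,\emptyset}=1$.\footnote{This says that a node is not asked to bias a codeword whose address it cannot choose. The condition is not listed in the statement of the Lee--Chung theorem in~\cite{lee2015noisy}. It is automatic when every auxiliary in $W_i$ has an index owned by node $i$.}

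\item \textbf{Rates.} For each $l\in\bar W_i$ there is a real function $r_l(y_i,u_{D_i\cup W_i})$, and
\begin{equation}
2^{r(\bar W_i)}\ge p_i. \label{eq:rates}
\end{equation}
When we specify rates, we do so only where $p_i>0$; elsewhere they are arbitrary.

\item \textbf{Decoding weights.} The \emph{error patterns} of node $i$ are the members of $\mathcal{S}_i:=\{S\subseteq\bar F_i:S\cap\bar D_i\ne\emptyset\}$. For each $S\in\mathcal{S}_i$, put $F_{i,S}:=F_i\cap J(S)$ and choose:
\begin{itemize}
\item a function $q_{i,S}(y_i,u_{F_i})\in[0,\infty)$ with $\int q_{i,S}\,d\mu_{F_{i,S}}\le1$;
\item a \emph{pivot} in $S$, whose removal leaves a set $S^\circ$;
\item a conditional probability mass function $w_{i,S}(\cdot|y_i,u_{F_i})$ on $\mathbb{Z}^{S^\circ}$, equal to $1$ if $S^\circ=\emptyset$.
\end{itemize}
\end{enumerate}

The \emph{matched} choice of $q_{i,S}$ is the conditional density of $U_{F_{i,S}}$ given $(Y_i,U_{F_i\setminus F_{i,S}})$ with respect to $\mu_{F_{i,S}}$, when it exists. In the theorems, all functions are evaluated at the ideal random variables.

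\medskip
\begin{theorem}
\label{thm:main}
For every acyclic network and every set of coding parameters, there is a public-randomness coding scheme with
\[
\delta_{\mathrm{TV}}\big(P_{X^N,Y^N},P_{\tilde X^N,\tilde Y^N}\big)\le\E\big[1-e^{-\Lambda}\big],\qquad
\Lambda:=\sum_{i=1}^N\Bigg(\sum_{S\in\mathcal{S}_i}B_{i,S}+\sum_{\emptyset\ne T\subsetneq\bar W_i}C_{i,T}\Bigg),
\]
where
\[
B_{i,S}:=\frac{c_{i,S}\,6^{|S|-1}}{w_{i,S}(\lceil r_{S^\circ}\rceil\,|\,Y_i,U_{F_i})}\cdot\frac{2^{r(S)}}{q_{i,S}},
\qquad
C_{i,T}:=2^{|T|+1}\,\frac{p_{i,T}}{2^{r(T)}} .
\]
Here $c_{i,S}=1$ if the node that owns the pivot owns no other index, and $c_{i,S}=2$ otherwise.
\end{theorem}
\medskip

The corresponding statement without public randomness is the following.

\medskip
\begin{theorem}
\label{thm:det}
In the setting of Theorem~\ref{thm:main}, for every error set $\mathcal{E}$ there is a deterministic coding scheme with
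\[
\PP\big((\tilde X^N,\tilde Y^N)\in\mathcal{E}\big)\le\E\Big[1-\one\{(X^N,Y^N)\notin\mathcal{E}\}\,e^{-\Lambda}\Big].
\]
\end{theorem}
\medskip

The $B_{i,S}$ are packing terms and the $C_{i,T}$ are covering terms. There is no covering term for $T=\bar W_i$, even when \eqref{eq:rates} holds with equality. In particular, a node that owns one index can take $r_l=\log p_i$ and has no covering term at all.

The factor $1/w_{i,S}$ is the cost of guessing all but one of the rates in $S$ to the nearest bit. It can be made $1$ when $r_{S^\circ}$ is a function of $(Y_i,U_{F_i})$. Suppose instead that each $r_l$ is a sum of $n$ i.i.d.\ terms of finite variance, and take
\[
w_{i,S}(k)\propto\prod_{l\in S^\circ}\big(1+(k_l-\E r_l)^2/n\big)^{-1}.
\]
The normalizing sum is at most $1+\pi\sqrt n$ per coordinate. By Chebyshev's inequality, $n^{-(|S|-1)/2}/w_{i,S}(\lceil r_{S^\circ}\rceil)$ is then bounded in probability.

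\subsection{Comparison with the Liu--Li Bound}

The setting of~\cite{liu2024one} is the case of finite alphabets with $K=m=N$, $W_i=\Gamma_i=\{i\}$ and $A_i=\emptyset$. Take $r_l=\log p_l$. Then there are no covering terms and $c_{i,S}=1$. For matched weights,
\[
\frac{2^{r(S)}}{q_{i,S}}=\frac{\prod_{l\in S}P(U_l|Y_l,U_{D_l})}{P(U_S|U_{F_i\setminus S},Y_i)} .
\]

Liu and Li also fix an order $\prec$ on each $F_i$ in which $D_i$ comes first. For $j\in D_i$ and $k\in F_i$ with $j\preceq k$, and suppressing $i$, let
\[
Q_{j,k}:=P\big(U_k\,\big|\,(U_l)_{l\prec j},(U_l)_{l\succ k},Y_i\big),\qquad
\rho_{j,k}:=\frac{P(U_k|Y_k,U_{D_k})}{Q_{j,k}} .
\]
Their main theorem bounds the total variation distance by $\E[\min\{\sum_i\sum_{j\in D_i}B^{\mathrm{LL}}_{i,j},1\}]$, where
\begin{equation}
B^{\mathrm{LL}}_{i,j}:=\rho_{j,j}\prod_{k\succ j}(1+\ln|\mathcal{U}_k|)(1+\rho_{j,k}). \label{eq:LL}
\end{equation}
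Their deterministic version adds $\one\{(X^N,Y^N)\in\mathcal{E}\}$ to the sum.

Theorem~\ref{thm:main} need not be smaller than this in every instance, for example when the alphabets are very small. However, our decoder treats each error pattern separately, and for finite alphabets a second score is available. For $S\in\mathcal{S}_i$ with first element $j$, let
\[
B'_{i,S}:=\rho_{j,j}\prod_{k\in S\setminus\{j\}}(1+\rho_{j,k})\ln|\mathcal{U}_k| .
\]

\begin{theorem}
\label{thm:finite}
In the setting of this subsection, fix any collection of pairs $(i,S)$, and let $\Lambda'$ be obtained from $\Lambda$ by replacing $B_{i,S}$ with $B'_{i,S}$ for those pairs. Then Theorems~\ref{thm:main} and~\ref{thm:det} hold with $\max\{1-\Lambda',0\}$ in place of $e^{-\Lambda}$.
\end{theorem}
\medskip

The sum of $B'_{i,S}$ over the patterns with first element $j$ is
\[
\rho_{j,j}\prod_{k\succ j}\big(1+(1+\rho_{j,k})\ln|\mathcal{U}_k|\big).
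\]
Each factor in this product is smaller by $\rho_{j,k}$ than the corresponding factor in \eqref{eq:LL}. Replacing every term therefore already implies both main theorems of~\cite{liu2024one}, and one may keep $B_{i,S}$ for any pattern where it does better.

\subsection{The Asymptotic Bound}

\begin{corollary}
\label{cor:asymp}
Fix roles and an ideal distribution as in items 1) and 2), with $\mu_j=P_{U_j|U_{A_j}}$. Suppose that the mutual informations below are finite, and that there is $R\in\mathbb{R}^K$ with
\begin{align*}
R(S)&<\sum_{j\in F_{i,S}}I\big(U_j;U_{F_{i,S}\cap[j-1]},U_{F_i\setminus F_{i,S}},Y_i\,\big|\,U_{A_j}\big),\\
R(T)&>\sum_{j\in W_{i,T}}I\big(U_j;U_{W_{i,T}\cap[j-1]},U_{D_i},Y_i\,\big|\,U_{A_j}\big)
\end{align*}
for all $i$, all $S\in\mathcal{S}_i$ and all nonempty $T\subseteq\bar W_i$. Then there are public-randomness coding schemes for the $n$-fold networks whose total variation distance from $P_{X^N,Y^N}^{\otimes n}$ tends to $0$.
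\end{corollary}

\begin{IEEEproof}
Use product kernels and matched weights. By the chain rule for relative entropy, the two right-hand sides are the single-letter values of $\E\log q_{i,S}$ and $\E\log p_{i,T}$. In particular, the matched weights exist. For $l\in\bar W_i$, take
\[
r_l:=nR_l+\max\{\log p_i-nR(\bar W_i),0\},
\]
which satisfies \eqref{eq:rates}. Let $w_{i,S}$ be the point mass at $\lceil nR_{S^\circ}\rceil$. By the law of large numbers there is $\delta>0$ such that, with probability tending to $1$, we have $r=nR$ and every term of $\Lambda$ is at most $2^{-n\delta}$. Apply Theorem~\ref{thm:main}.
\end{IEEEproof}
\medskip

These are the inequalities of Lee and Chung~\cite{lee2018unified}, as restated in~\cite[Theorem 2]{lee2015noisy}. Their conclusion is joint typicality over finite alphabets, which follows from the same proof by using Theorem~\ref{thm:det} with $\mathcal{E}$ the atypical set. As shown in~\cite{lee2018unified,lee2015noisy}, applying the inequalities to a network unfolded over blocks gives noisy network coding~\cite{lim2011noisy} and its combination with partial decode-and-forward.

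\section{One-shot Relay Channel}
\label{sec:relay}

Consider the relay model of~\cite{liu2024one}. A sender maps $M\sim\mathrm{Unif}[\mathsf{L}]$ to $X$. A relay sees $Y_{\mathrm r}\sim P_{Y_{\mathrm r}|X}$ and emits $X_{\mathrm r}$. The receiver estimates $M$ from $Y\sim P_{Y|X,Y_{\mathrm r},X_{\mathrm r}}$.

\medskip
\begin{corollary}
\label{cor:relay}
For any $P_X$, $P_{U|Y_{\mathrm r}}$ and function $X_{\mathrm r}=x_{\mathrm r}(Y_{\mathrm r},U)$, there is a deterministic coding scheme with error probability
\[
P_e\le\E\Big[1-\exp\Big(-\mathsf{L}2^{-\iota(X;U,Y)}\big(1+6\cdot2^{\iota(U;Y_{\mathrm r})-\iota(U;Y)}\big)\Big)\Big].
\]
\end{corollary}

\begin{IEEEproof}
The sender selects $U_1=(M,X)$, with $\mu_1=\mathrm{Unif}[\mathsf{L}]\times P_X$ and $r_1=\log\mathsf{L}$. The relay selects $U_2=U$, with $\mu_2=P_U$ and $r_2=\iota(U;Y_{\mathrm r})$. Each auxiliary has its own index. The receiver has $D_3=\{1\}$ and $F_3=\{1,2\}$. The matched weights for the patterns $\{1\}$ and $\{1,2\}$ are $2^{\iota(X;U,Y)}$ and $2^{\iota(X;U,Y)+\iota(U;Y)}$. Take $2$ as the pivot of $\{1,2\}$. Since $r_1$ is constant, $w$ can be a point mass. Apply Theorem~\ref{thm:det}.
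\end{IEEEproof}
\medskip

In~\cite{liu2024one}, both coefficients $1$ and $6$ are $1+\ln|\mathcal{U}|$. Corollary~\ref{cor:relay} also applies to continuous test channels, such as Gaussian ones.

For $n$ channel uses, consider the single-letter variables
\[
\Delta_1:=\iota(X;U,Y),\qquad \Delta_2:=\Delta_1+\iota(U;Y)-\iota(U;Y_{\mathrm r}).
\]
Assume that they have finite third absolute moments, that $0<\E\Delta_2<\E\Delta_1$, and that $\mathsf{V}:=\mathrm{Var}\,\Delta_2>0$. Let $\mathsf{Q}$ be the Gaussian tail function. Then any error probability $\epsilon\in(0,1)$ is achievable with
\begin{equation}
\log\mathsf{L}=n\E\Delta_2-\sqrt{n\mathsf{V}}\,\mathsf{Q}^{-1}(\epsilon)-O(1). \label{eq:third}
\end{equation}
Indeed, if $\Delta_k^{(n)}$ denotes a sum of $n$ independent copies of $\Delta_k$, then
\[
P_e\le\E\min\big\{\mathsf{L}2^{-\Delta_1^{(n)}},1\big\}+\E\min\big\{6\mathsf{L}2^{-\Delta_2^{(n)}},1\big\}.
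\]
The first term is $O(1/n)$ by Chebyshev's inequality. The second equals $\PP(\Delta_2^{(n)}\le\log(6\mathsf{L}/\xi))$ for an independent $\xi\sim\mathrm{Unif}[0,1]$. Since $\mathsf{Q}$ is Lipschitz and $\E\log(6/\xi)<\infty$, the Berry--Esseen theorem bounds it by $\mathsf{Q}((n\E\Delta_2-\log\mathsf{L})/\sqrt{n\mathsf{V}})+O(n^{-1/2})$. This proves \eqref{eq:third}. The same calculation with the coefficient $1+n\ln|\mathcal{U}|$ loses a further $\log n$ bits.

\section{Distributed Selection over an Adder Channel}
\label{sec:converse}

We now show that the factor $1/w_{i,S}$ cannot be omitted from Theorems~\ref{thm:main} and~\ref{thm:det}, whatever scheme is used.

Fix $d\ge2$ and a power of two $b\ge(4d+1)^2$. For $n\ge d$, let $\mathcal{K}$ be the set of $d$-tuples of positive integers with sum $n$, so that $|\mathcal{K}|=\binom{n-1}{d-1}$. Draw $k$ uniformly from $\mathcal{K}$. Given $k$, draw independent uniformly random subsets $\mathcal{A}_l\subseteq[b^n]$ of sizes $b^{n-k_l}$, $l\in[d]$.

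Encoder $l$ observes $\mathcal{A}_l$, and outputs an element $V_l\in[b^n]$ and a channel input $Z_l\in\mathbb{Z}_{\mathsf{G}}$. The decoder observes only $Y=Z_1+\cdots+Z_d \bmod \mathsf{G}$. The scheme succeeds if $V_l\in\mathcal{A}_l$ for every $l$ and the decoder outputs $(V_1,\ldots,V_d)$.

\medskip
\begin{theorem}
\label{thm:converse}
Let $\theta:=\mathsf{G}/(|\mathcal{K}|b^n)$. The least error probability $P_e^*$ over all coding schemes, with or without public randomness, satisfies
\[
\frac34-2\theta\le P_e^*\le\frac{7^d}{6\theta}.
\]
\end{theorem}

\begin{IEEEproof}
For the upper bound, let $U_l=(V_l,Z_l)$ have its own index, with $\mu_l$ uniform on $[b^n]\times\mathbb{Z}_{\mathsf{G}}$. Let its ideal law be uniform on $\mathcal{A}_l\times\mathbb{Z}_{\mathsf{G}}$, and put $r_l=k_l\log b$. The decoder decodes all the auxiliaries. It uses $q_S=\mathsf{G}\cdot\one\{\sum_lz_l\equiv y\}$, and $w_S$ uniform on the at most $|\mathcal{K}|$ possible values of $r_{S^\circ}$. Then
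\[
\Lambda\le\sum_{S\ne\emptyset}6^{|S|-1}\frac{|\mathcal{K}|b^n}{\mathsf{G}}\le\frac{7^d}{6\theta},
\]
and Theorem~\ref{thm:det} applies.

For the lower bound, it suffices by averaging to consider a deterministic scheme. For $a\in[n]$, let $\nu_{l,a}(v)$ be the probability that $V_l=v$ and $v\in\mathcal{A}_l$, when $\mathcal{A}_l$ is a uniform subset of size $b^{n-a}$. Then $\nu_{l,a}$ has total mass at most $1$, and $\nu_{l,a}(v)\le b^{-a}$. The set $\mathcal{L}$ of possible decoder outputs has at most $\mathsf{G}$ elements, and
\begin{equation}
1-P_e\le\frac1{|\mathcal{K}|}\sum_{k\in\mathcal{K}}\sum_{(v_1,\ldots,v_d)\in\mathcal{L}}\prod_{l=1}^d\nu_{l,k_l}(v_l). \label{eq:list}
\end{equation}

Put $\varepsilon:=\sum_{j\ge1}b^{-j/2}\le1/(4d)$. Call $v$ \emph{$(l,a)$-exceptional} if $\nu_{l,a'}(v)\ge b^{-(a+a')/2}$ for some $a'\in[a-1]$. There are at most $\sum_{a'<a}b^{(a+a')/2}\le\varepsilon b^a$ such elements, so their $\nu_{l,a}$-mass is at most $\varepsilon$. Hence the terms of \eqref{eq:list} in which some $v_l$ is $(l,k_l)$-exceptional contribute at most $d\varepsilon\le1/4$.

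Let $\alpha_{l,a}(v):=b^a\nu_{l,a}(v)$ if $v$ is not $(l,a)$-exceptional, and $\alpha_{l,a}(v):=0$ otherwise. Fix $l$ and $v$, and let $a^*$ be the largest $a$ for which $v$ is not exceptional; $a=1$ always qualifies. Then $\alpha_{l,a^*}(v)\le1$, and $\alpha_{l,a}(v)\le b^{-(a^*-a)/2}$ for $a<a^*$. Thus $\sum_a\alpha_{l,a}(v)\le1+\varepsilon$. Since $\sum_lk_l=n$, the remaining terms of \eqref{eq:list} contribute at most
\[
\frac{1}{|\mathcal{K}|b^n}\sum_{(v_1,\ldots,v_d)\in\mathcal{L}}\ \prod_{l=1}^d\sum_{a=1}^n\alpha_{l,a}(v_l)\le\theta(1+\varepsilon)^d\le2\theta .
\]
Therefore $1-P_e\le1/4+2\theta$.
\end{IEEEproof}
\medskip

Take $\mathsf{G}=|\mathcal{K}|b^n/8$. Every scheme then fails with probability at least $1/2$. If the factors $1/w_{i,S}$ were replaced by any quantity that is $o(|\mathcal{K}|)=o(n^{d-1})$, the bound of Theorem~\ref{thm:det} would tend to $0$. So for these networks the factor is optimal up to a constant depending only on $d$. In the proof, different scales $k$ are forced to use almost disjoint parts of the decoder's list. Similar counting across scales appears in lower bounds for superconcentrators~\cite{radhakrishnan2000bounds}.

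\section{Examples of Acyclic Networks}
\label{sec:examples}

\subsection{Multiple Access Channel}
\label{sec:mac}

Let $d$ senders have independent messages $M_l\sim\mathrm{Unif}[\mathsf{L}_l]$ and independent inputs $X_l$. Take $U_l=(M_l,X_l)$, constant rates $r_l=\log\mathsf{L}_l$, and matched weights. Theorem~\ref{thm:det} gives
\begin{equation}
P_e\le\E\Bigg[1-\exp\Bigg(-\sum_{\emptyset\ne S\subseteq[d]}6^{|S|-1}\,2^{-\iota(X_S;Y|X_{[d]\setminus S})}\prod_{l\in S}\mathsf{L}_l\Bigg)\Bigg]. \label{eq:mac}
\end{equation}
Bounds of this form are known for this channel; see, e.g., \cite{verdu2012non,elkayam2026pairwise} for $d=2$. We use it to separate the two general theorems.

Let $d=3$, with uniform binary inputs and $Y=(X_1\oplus X_2,X_2\oplus X_3)$. Use the channel $n$ times with all $\mathsf{L}_l=2^{nR}$. The information density in \eqref{eq:mac} equals $n$ if $|S|=1$, and $2n$ otherwise. The bound therefore tends to $0$ for $R<2/3$.

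With the same auxiliaries and any decoding order, let $j$ be the first sender and $k$ the last. Then $\rho_{j,j}=2^{n(R-1)}$ and $\rho_{j,k}=2^{nR}$, so \eqref{eq:LL} is at least $2^{n(2R-1)}$. The Liu--Li bound thus equals $1$ for every $R\ge1/2$.

\subsection{Broadcast Channel with Private Messages}

Independent messages $M_k\sim\mathrm{Unif}[\mathsf{L}_k]$, $k=1,2$, are sent over $P_{Y_1,Y_2|X}$, and receiver $k$ estimates $M_k$ from $Y_k$. The bound in~\cite{liu2024one} gives the corner points of Marton's region. Joint selection gives the following.

\medskip
\begin{corollary}
\label{cor:bc}
Fix $P_{U_1,U_2}$, a function $X=x(U_1,U_2)$, and real functions $a_1,a_2$ of $(u_1,u_2)$ with $a_1+a_2\ge\iota(u_1;u_2)$. There is a deterministic coding scheme with
\[
P_e\le\E\Bigg[1-\exp\Bigg(-\sum_{k=1}^2\Big(4\cdot2^{-a_k}+2\mathsf{L}_k2^{a_k-\iota(U_k;Y_k)}\Big)\Bigg)\Bigg].
\]
\end{corollary}

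\begin{IEEEproof}
The sender owns two indices, one for each auxiliary $(M_k,U_k)$, with $\mu_k=\mathrm{Unif}[\mathsf{L}_k]\times P_{U_k}$. At the true messages, its joint density is $\mathsf{L}_1\mathsf{L}_2 2^{\iota(u_1;u_2)}$ and its marginal densities are $\mathsf{L}_k$. Take $r_k=\log\mathsf{L}_k+a_k$. Receiver $k$ decodes the $k$th auxiliary with weight $2^{\iota(u_k;y_k)}$. Apply Theorem~\ref{thm:det}.
\end{IEEEproof}
\medskip

Letting the split depend on the codewords can change the second-order term. Consider $n$ uses of the Blackwell channel, whose three inputs produce the output pairs $(0,0)$, $(0,1)$ and $(1,1)$. Let the inputs be i.i.d.\ uniform, let $U_k$ be the output sequence of receiver $k$, and let $\mathsf{L}_1=\mathsf{L}_2=\mathsf{L}$. Put $h_k:=-\log P_{U_k}(U_k)$. Then $\iota(U_k;Y_k)=h_k$ and $\iota(U_1;U_2)=h_1+h_2-n\log3$.

Take $a_k=h_k-\frac n2\log3$. Since $\E h_k>0.91n$ and $\frac12\log3<0.8$, the covering terms tend to $0$ in probability, and
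\[
P_e\le4\mathsf{L}3^{-n/2}+o(1).
\]
Any fixed error probability $\epsilon\in(0,1)$ is thus achievable with $\log\mathsf{L}=\frac n2\log3-O(1)$. This is optimal up to the constant, because at most $3^n$ message pairs can be decoded correctly.

For comparison, the bound of~\cite{yassaee2013technique} with fixed subcodebook sizes $\mathsf{J}_1,\mathsf{J}_2$ guarantees the success probability
\[
\E\Bigg[\Big(1+\frac{2^{\iota(U_1;U_2)}}{\mathsf{J}_1\mathsf{J}_2}\Big)^{-1}\prod_{k=1}^2\big(1+\mathsf{L}\mathsf{J}_k2^{-h_k}\big)^{-1}\Bigg]
\]
for these auxiliaries. For this to stay above $1-\epsilon$, all three bracketed quantities must be bounded on an event whose probability is bounded away from $0$. On that event, $h_1$ lies in a fixed interval of length $n\log3-2\log\mathsf{L}+O(1)$. By the Berry--Esseen theorem, this length must be at least of order $\sqrt n$.

\section{Concluding Remarks}

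The code architecture of Lee and Chung admits a one-shot bound over general alphabets, with rates that adapt to the realization. Apart from constants, the only price of this adaptivity is the cost of guessing all but one of the rates in each error pattern, and in general that price must be paid. We do not know whether the resulting loss of $\frac{|S|-1}{2}\log n$ bits is necessary for any memoryless network, nor whether the constant $6$ can be brought down to $1$.

\appendix

\subsection*{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:det}}

We construct a public-randomness scheme such that, for every function $g$ with values in $[0,1]$,
\begin{equation}
\E\big[g(\tilde X^N,\tilde Y^N)\big]\ge\E\big[g(X^N,Y^N)\,e^{-\Lambda}\big]. \label{eq:master}
\end{equation}
Letting $g$ range over indicators gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:det}, let $g$ be the indicator of the complement of $\mathcal{E}$, and fix a value of $\Omega$ whose conditional error probability is at most the average.

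\smallskip
\emph{Step 1: Equality in \eqref{eq:rates}.}
We may assume that $2^{r(\bar W_i)}=p_i$ wherever $p_i>0$. If $\bar W_i=\emptyset$, both sides equal $1$. Otherwise, add to $W_i$ a parentless auxiliary $U_*$ with index set $\bar W_i$ and reference law $\mathrm{Unif}(0,1]$, and replace $p_i$ by
\[
2^{r(\bar W_i)}\one\big\{u_*\le p_i2^{-r(\bar W_i)}\big\}.
\]
By \eqref{eq:rates}, integrating out $u_*$ returns $p_i$. The new auxiliary is used by no decoder, and lies in no $W_{i,T}$ with $T\ne\bar W_i$. So the ideal law of the original variables and the value of $\Lambda$ are unchanged.

\smallskip
\emph{Step 2: The scheme.}
The public randomness consists of independent unit-rate Poisson processes $\Pi_1,\ldots,\Pi_K$, the random codebook on them, and independent uniform variables for sampling the outputs $X_i$. For $S\in\mathcal{S}_i$ with pivot $l_0$, define
\begin{align}
f_{i,S}(t_{S^\circ}|y_i,u_{F_i})&:=\sum_{k\in\mathbb{Z}^{S^\circ}}w_{i,S}(k|y_i,u_{F_i})\prod_{l\in S^\circ}\frac{\exp\big(-t_l/(\tfrac32\cdot2^{k_l})\big)}{\tfrac32\cdot2^{k_l}},\nonumber\\
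h_{i,S}(t_S,y_i,u_{F_i})&:=\frac{t_{l_0}}{q_{i,S}(y_i,u_{F_i})\,f_{i,S}(t_{S^\circ}|y_i,u_{F_i})}. \label{eq:score}
\end{align}
Here $f_{i,S}$ is a probability density in $t_{S^\circ}$. On observing $y_i$, node $i$ acts as follows.

\begin{itemize}
\item \emph{Decoding.} The candidates are the tuples in $\prod_{l\in\bar F_i}\Pi_l$. Two candidates $t,t'$ with different $\bar D_i$-parts differ exactly on some $S\in\mathcal{S}_i$. We say that $t$ \emph{beats} $t'$ if
\[
h_{i,S}(t_S,y_i,U_{F_i}(t))<h_{i,S}(t'_S,y_i,U_{F_i}(t')).
\]
A \emph{winner} is a candidate that beats every candidate with a different $\bar D_i$-part. Two candidates cannot beat each other, so all winners have the same $\bar D_i$-part. The node decodes this part.

\item \emph{Encoding.} With the decoded indices fixed, each $t_{\bar W_i}\in\prod_{l\in\bar W_i}\Pi_l$ determines $U_{D_i\cup W_i}(t)$, and hence $p_i$ and the rates. Its score is $s\big((t_l2^{-r_l})_{l\in\bar W_i}\big)$ if $p_i>0$, and $\infty$ otherwise. The node selects the tuple of least score, and samples its output from $P_{X_i|Y_i,U_{D_i\cup W_i}}$.
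\end{itemize}

If there is no winner, or no unique minimizer, the node uses the first points of the relevant processes. Decoding is skipped if $\bar D_i=\emptyset$, and selection is skipped if $\bar W_i=\emptyset$. These rules involve countably many comparisons and are measurable.

\smallskip
\emph{Step 3: Good tuples.}
Realize the kernels of the network by independent uniform noise variables. For $t\in\prod_l\Pi_l$, the \emph{forced run} at $t$ is the run in which each node $i$ is handed $U_{D_i\cup W_i}(t)$. It uses the same noise and sampling variables as the actual run. Write $\omega(t)=(x^N,y^N,u)$ for its outcome, where $u=U(t)$.

Call $t$ \emph{admissible} if its encoding score is finite at every node with $\bar W_i\neq\emptyset$. Call an $S$-rival $t'$ of $t$ \emph{dangerous} if, for some $i$,
\begin{itemize}
\item $S\subseteq\bar W_i$ and the encoding score of $t'$ at node $i$ is at most that of $t$; or
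\item $S\in\mathcal{S}_i$ and $t_{\bar F_i}$ does not beat $t'_{\bar F_i}$ at node $i$.
\end{itemize}
All these scores are computed with the observations $y_i$ of the forced run at $t$. Call $t$ \emph{good} if it is admissible and has no dangerous rival.

If $t$ is good, induction on $i$ shows that in the actual run node $i$ observes $y_i$, decodes $t_{\bar D_i}$, selects $t_{\bar W_i}$ and outputs $x_i$. Since the $\bar W_i$ partition $[K]$, at most one tuple is good. By Lemma~\ref{lem:mecke},
\begin{equation}
\E\big[g(\tilde X^N,\tilde Y^N)\big]\ge\iint g(x^N,y^N)\,\PP\big(t\text{ is good}\,\big|\,\omega(t)=\omega\big)\,dt\,P^0(d\omega). \label{eq:planted}
\end{equation}
The probability on the right refers to the codebook on the sets $\Pi_l\cup\{t_l\}$, and $P^0$ is the law of a forced run with $U(t)\sim\mu_{[m]}$. Since each $D_i\cup W_i$ is closed, $\mu_{[m]}$ can be generated in the order $\mu_{W_1},\ldots,\mu_{W_N}$. The ideal distribution is therefore
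\begin{equation}
P(d\omega)=P^0(d\omega)\prod_{i=1}^Np_i. \label{eq:ideal}
\end{equation}

Given $U(t)$, the forced run is independent of the Poisson processes and of the rest of the codebook. Once $t$ and $\omega$ are fixed, whether $t'$ is dangerous depends only on $(t'_S,U(t'))$. So Lemma~\ref{lem:void} applies to the probability in \eqref{eq:planted}. If several nodes impose conditions on the same $S$, we bound its mass by the sum of their masses.

\smallskip
\emph{Step 4: The masses.}
Fix $\omega$ and an admissible $t$. Put $\tau_l:=t_l2^{-r_l}$ and $\sigma_i:=\max_{l\in\bar W_i}\tau_l$. Primes denote quantities evaluated at a rival. For $S\subseteq\bar W_i$, an $S$-rival has the same $u_{D_i}$ as $t$, and the codewords of $W_i$ that it resamples are those outside $W_{i,\bar W_i\setminus S}$.

(a) \emph{Encoding, $S=\bar W_i$.} For fixed $u'$, the dangerous values of $t'_S$ have volume $p'_i\,s(\tau_{\bar W_i})$, by Lemma~\ref{lem:cone} and Step~1. Integrating over $u'$ gives the mass
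\begin{equation}
p_{i,\emptyset}\,s(\tau_{\bar W_i})=s(\tau_{\bar W_i}). \label{eq:massa}
\end{equation}

(b) \emph{Encoding, $S=\bar W_i\setminus T$ with $\emptyset\ne T\subsetneq\bar W_i$.} A dangerous rival has $p'_i>0$, and its vector $\tau'_{\bar W_i}$ lies in $\mathcal{C}_{|\bar W_i|}$ with maximum at most $\sigma_i$. For $l\in T$, this gives $t_l2^{-r'_l}\le\sigma_i\le2t_l2^{-r_l}$. Hence
\[
2^{r'(S)}=p'_i\,2^{-r'(T)}\le2^{|T|}p'_i\,2^{-r(T)}.
\]
Also $\tau'_S$ lies in $\mathcal{C}_{|S|}$ with maximum at most $\sigma_i$, a set of volume $2(\sigma_i/2)^{|S|}$. For fixed $u'$, the dangerous values of $t'_S$ therefore have volume at most $2^{|T|+1}p'_i2^{-r(T)}(\sigma_i/2)^{|S|}$. Integration over $u'$ turns $p'_i$ into $p_{i,T}$, so the mass is at most
\begin{equation}
C_{i,T}\,(\sigma_i/2)^{|S|}. \label{eq:massb}
\end{equation}

(c) \emph{Decoding, $S\in\mathcal{S}_i$.} Let $v$ be the score \eqref{eq:score} of $t$. If $v<\infty$, a dangerous rival has $t'_{l_0}\le v\,q'_{i,S}f'_{i,S}$. Integrating over $t'_{l_0}$, then $t'_{S^\circ}$, then $u'$, shows that the mass is at most $v$. This is trivially true if $v=\infty$. Keep only the term $k=\lceil r_{S^\circ}\rceil$ in $f_{i,S}$, and put $b_l:=\frac32\cdot2^{\lceil r_l\rceil-r_l}\in[\frac32,3)$. Then
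\begin{equation}
v\le\frac{2^{r(S)}}{q_{i,S}\,w_{i,S}(\lceil r_{S^\circ}\rceil\,|\,y_i,u_{F_i})}\;\tau_{l_0}\prod_{l\in S^\circ}b_le^{\tau_l/b_l}. \label{eq:massc}
\end{equation}

\smallskip
\emph{Step 5: Integration over the arrival times.}
Let $\Psi(\omega,\tau)$ be the sum of all the bounds \eqref{eq:massb} and \eqref{eq:massc}. For $\omega$ with all $p_i>0$, substitute $t_l=2^{r_l}\tau_l$ in \eqref{eq:planted}. The Jacobian is $\prod_ip_i$, which turns $P^0$ into $P$ by \eqref{eq:ideal}. Lemma~\ref{lem:void} and \eqref{eq:massa} give
\[
\E\big[g(\tilde X^N,\tilde Y^N)\big]\ge\int g(x^N,y^N)\int e^{-\Psi(\omega,\tau)}\prod_{i:\bar W_i\ne\emptyset}e^{-s(\tau_{\bar W_i})}\,d\tau\,P(d\omega).
\]
The product vanishes when $t$ is not admissible. By Lemma~\ref{lem:cone}, it is a probability density under which the blocks $\tau_{\bar W_i}$ are independent. Write $\E_\tau$ for expectation under it. By Jensen's inequality, the inner integral is at least $e^{-\E_\tau\Psi}$. It remains to show that $\E_\tau\Psi\le\Lambda$.

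By Lemma~\ref{lem:cone}, the mean of \eqref{eq:massb} is at most $C_{i,T}$. The convex function $b\mapsto be^{2/b}$ is below $6$ at $b=\frac32$ and at $b=3$. Applying Lemma~\ref{lem:cone} to each block with $\beta_l=1/b_l$ for $l\in S^\circ$, and $\beta_l=0$ otherwise, we get
\[
\E_\tau\prod_{l\in S^\circ}b_le^{\tau_l/b_l}\le\prod_{l\in S^\circ}b_le^{2/b_l}\le6^{|S|-1}.
\]
If $l_0$ is alone in its block, then $\tau_{l_0}\sim\mathrm{Exp}(1)$ is independent of this product and contributes a factor $1$. Otherwise, use $\tau_{l_0}\le2e^{\tau_{l_0}/2-1}$ and include $\beta_{l_0}=1/2$ in the same estimate, which contributes a factor $2$. In both cases the mean of the right-hand side of \eqref{eq:massc} is at most $B_{i,S}$. This proves \eqref{eq:master}. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:finite}}

Symbols with $\mu_l(u)=0$ are never selected, and we discard them. As in~\cite{liu2024one}, take i.i.d.\ $\mathrm{Exp}(1)$ variables $Z_l(u)$, $u\in\mathcal{U}_l$. Node $l$ selects the symbol minimizing $Z_l(u)/P_l(u)$, where $P_l$ is the conditional law of $U_l$ given the node's observation and decoded symbols.

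Decoding is by the pairwise rule of Step~2, with symbol tuples $u_{F_i}$ as the candidates. For a pattern whose term $B_{i,S}$ is kept, use the score \eqref{eq:score} with $t_l=Z_l(u_l)/\mu_l(u_l)$. For a pattern with first element $j$ whose term is replaced, use
\begin{equation}
\frac{Z_j(u_j)}{Q_{j,j}}\prod_{k\in S\setminus\{j\}}\bigg(1+\frac{Z_k(u_k)}{Q_{j,k}}\bigg). \label{eq:score2}
\end{equation}
Here the $Q_{j,k}$ are evaluated at the candidate and at $y_i$, with conditional laws on null events chosen arbitrarily.

Consider the run in which every node is handed the correct $U_{D_i}$. Its outcome $\omega$ has the ideal distribution. In this run $P_l$ is independent of $Z_l$, and later variables depend on $Z_l$ only through $U_l$. By memorylessness, conditionally on $\omega$ we can therefore write
\[
Z_l(U_l)=P_l(U_l)\tau_l,\qquad Z_l(u)=P_l(u)\tau_l+Z'_l(u)\quad(u\ne U_l),
\]
where all the $\tau_l$ and $Z'_l(u)$ are independent $\mathrm{Exp}(1)$ variables.

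Fix $(i,S)$, condition on $(\omega,\tau)$, and let $v$ be the score of the true tuple. We bound the expected number of tuples $u'$ that differ from it exactly on $S$ and have score at most $v$. Both scores are nondecreasing in each $Z_l(u'_l)$, so for an upper bound we may replace $Z_l(u'_l)$ by $Z'_l(u'_l)$.

For a kept pattern, $Z'_l(u'_l)/\mu_l(u'_l)$ has density at most $\mu_l(u'_l)$. The expected number is thus at most the mass computed in Step~4(c), which is at most $v$. The true times are $2^{r_l}\tau_l$, so Step~5 gives $\E[v|\omega]\le B_{i,S}$.

For a replaced pattern, put $\psi(x):=x\ln(1+1/x)$ and $\psi(0):=0$. For $Z\sim\mathrm{Exp}(1)$ and $x>0$, integration by parts and Jensen's inequality give
\[
\E\big[(1+Z/x)^{-1}\big]=x\,\E\ln(1+Z/x)\le\psi(x).
\]
Using $\PP(Z\le z)\le z$ for the $j$th coordinate, the probability that $u'$ has score at most $v$ is at most
\[
v\,Q'_{j,j}\prod_{k\in S\setminus\{j\}}\psi(Q'_{j,k}).
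\]
Sum over $u'_k$, $k\in S$, in the order $\prec$. At each stage only one remaining factor depends on the variable being summed, because $Q_{j,k}$ does not involve the coordinates $l$ with $j\preceq l\prec k$. The first sum is at most $1$. Each later sum has at most $|\mathcal{U}_k|-1$ terms. It is empty if $|\mathcal{U}_k|=1$. Otherwise, since $\psi$ is concave and increasing, it is at most
\[
(|\mathcal{U}_k|-1)\,\psi\big(1/(|\mathcal{U}_k|-1)\big)=\ln|\mathcal{U}_k| .
\]
By \eqref{eq:score2}, $\E[v|\omega]=\rho_{j,j}\prod_{k\in S\setminus\{j\}}(1+\rho_{j,k})$. The expected number given $\omega$ is therefore at most $B'_{i,S}$.

By the union bound, the true tuple is a winner at every node with conditional probability at least $\max\{1-\Lambda',0\}$ given $\omega$. On this event the actual run, driven by the same noise, coincides with $\omega$. Hence \eqref{eq:master} holds with $\max\{1-\Lambda',0\}$ in place of $e^{-\Lambda}$, and both conclusions follow as before. \hfill$\blacksquare$

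\end{document}
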